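# Study of excited quarkonium decay constants in quark models with a running coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

The aim of this work is to find out what a running coupling can and cannot do to the decay constants of radially excited quarkonia. We treat together all potentials made of a linear term and a Coulomb term whose coupling has a positive spectral representation. For these potentials the semiclassical relation between the wave function at the origin and the level density is replaced by an exact identity. The smooth spectral function in this identity is shown to increase with the energy and with the coupling. Under an explicit condition on the coupling strength, we obtain a lower bound on the ratio of successive decay constants that depends only on three meson masses. At the strength used in charmonium fits it requires $\Gamma_{ee}(3S)\ge 1.24$ keV for every shape of the running, compared with the tabulated $0.86\pm0.07$ keV for the $\psi(4040)$.

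## 1. Introduction: decay constants and level spacings

Decay constants probe a meson at short distances, while level spacings probe it at large distances. Potential models reproduce the spacings much more easily than the decay constants.

Lakhina's thesis [1] (see also [2]) found that a Coulomb+linear potential fitted to charmonium gives decay constants that are too large. A particular running coupling brought $f_{J/\psi}$ and $f_{\psi(2S)}$ close to experiment, but $f_{\psi(3S)}$ remained about 50% too high. These findings came from a parameter scan with one functional form. They leave open whether some other running would succeed.

The present work answers this question for an infinite-dimensional class of couplings. The model is defined and the exact duality relation is derived in Section 2 (Theory). The level density is studied in Section 3 (Spectroscopy). The bounds are derived and compared with experiment in Section 4 (Decay constants). Section 5 is a summary, and the technical estimates are collected in the Appendix.

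### 1.1 Overview

**Model calculations.** The excess in the $3S$ width persists in current single-channel calculations [3]. It is usually attributed to $S$–$D$ mixing or to coupled channels [4]. Each such calculation tests one potential.

**Semiclassical formulas.** The Fermi–Segrè formula and its extensions make $|\psi_n(0)|^2$ proportional to $dE_n/dn$ [5, 6, 7]. They are asymptotic approximations and give no inequality at $n=2$ or $3$.

**Rigorous inequalities.** Martin proved that $|\psi_{2S}(0)|<|\psi_{1S}(0)|$ for concave potentials [8]. Extensions to higher $n$ have been argued from the WKB approximation or on physical grounds [9, 10]. These are upper bounds on ratios of decay constants. The $\psi(3S)$ problem calls for a lower bound, and we know of none for excited states.

### 1.2 Main results

The potentials, the units and the dimensionless coupling strengths $\lambda$ and $\lambda_\infty$ are defined in Section 2.1. Let $E_n$ ($n=1,2,\dots$) be the $S$-wave levels, $\Delta_n=E_{n+1}-E_n$ their spacings, and $w_n\propto M_nf_n^2$ the squared wave functions at the origin.

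**I. Exact duality.** There are real-analytic functions $N(E)$ and $s(E)>0$ such that, with $\tau=dN/dE$,
$$N(E_n)=n,\qquad w_n=\frac{s(E_n)}{\tau(E_n)}.\tag{1}$$
The function $s$ is nondecreasing in $E$. It is at most its value for the fixed coupling of the same infrared strength, and $s\ge\lambda_\infty$. This holds at every coupling strength.

**II. Bounds.** Let $E_*$ be any number with $E_*\ge(\lambda-\lambda_\infty)^2/21$. If $E_n\ge E_*$, then
$$w_n\ge s(E_n)\,\Delta_n\ge\lambda_\infty\Delta_n.\tag{2}$$
If $n\ge2$ and $\tfrac12(E_{n-1}+E_n)\ge E_*$, then also $w_n\le s(E_n)\Delta_{n-1}$, and
$$\frac{M_{n+1}f_{n+1}^2}{M_nf_n^2}\ \ge\ R(\rho,\eta)=\frac{3\eta(1+\rho^2)-1+\rho^3}{3\eta(1+2\rho-\rho^2)-1+3\rho^2-2\rho^3},\tag{3}$$
where $\rho=\Delta_n/\Delta_{n-1}$ and $\eta=(E_n-E_*)/\Delta_{n-1}$.

For every $n\ge2$ one may take $\eta=1$ if $\lambda\le1.96$, and $\eta=\frac12$ if $\lambda\le2.8$. The bound then contains only the ratio of two mass differences. For any $\lambda$, the choice $\eta=1$ is allowed from some $n$ onward.

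## 2. Theory

### 2.1 Nonrelativistic potential quark model

The Hamiltonian is $2m+C+p^2/m$ plus a linear term $br$ with $b>0$ and a Coulomb term with momentum-dependent coupling. We assume that
$$\alpha(k)=\int\frac{\mu^2}{k^2+\mu^2}\,d\sigma(\mu),\tag{4}$$
where $\sigma$ is a finite, nonzero, positive measure on $(0,\infty]$. Its total mass is $\alpha_0=\alpha(0)$, and its mass at $\mu=\infty$ is $\alpha_\infty=\alpha(\infty)$. A fixed coupling has all its mass at infinity. An asymptotically free coupling has none there.

The coupling of [1] is $4\pi/[\beta_0\ln(c+z)]$, with $z=k^2/\Lambda^2$ and $c=e^{4\pi/\beta_0\alpha_0}>1$. It has the form (4), because Cauchy's formula gives
$$\frac1{\ln(c+z)}=\frac1{z+c-1}+\int_c^\infty\frac{dt}{(z+t)\,[\ln^2(t-c)+\pi^2]}.$$
This is the representation used for the analytic coupling in [11]. At $c=1$ the pole produces a linear potential, so Richardson's potential [12] also belongs to the class.

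We measure lengths in units of $(mb)^{-1/3}$ and energies in units of $(b^2/m)^{1/3}$. The radial equation is then $-u''+Vu=Eu$ with $u(0)=0$, where
$$V(r)=r-U(r),\qquad U(r)=\int\frac{1-e^{-\mu r}}{r}\,d\nu(\mu)=\int_0^\infty a(t)\,e^{-tr}dt.\tag{5}$$
Here $\nu$ is the rescaled measure $\sigma$, and $a(t)=\nu((t,\infty])$ is nonincreasing. The exponential is omitted at $\mu=\infty$. The total mass of $\nu$ and its mass at infinity are
$$\lambda=\tfrac43\alpha_0\,(m^2/b)^{1/3},\qquad\lambda_\infty=\tfrac43\alpha_\infty\,(m^2/b)^{1/3}.$$

The meson masses are $M_n=2m+C+(b^2/m)^{1/3}E_n$. For normalized eigenfunctions put $w_n=u_n'(0)^2$. The van Royen–Weisskopf formula [13] gives
$$M_nf_n^2=\frac{3mb}{\pi}\,w_n,\qquad\Gamma_{ee}(nS)\propto\frac{w_n}{M_n^2}.\tag{6}$$
Any state-independent QCD correction cancels in ratios.

### 2.2 Amplitude and phase

We use Milne's amplitude–phase method [14]. That method leaves the amplitude arbitrary. We fix it by choosing the solution that decays along the imaginary direction, as in the theory of subdominant solutions [15].

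The Appendix constructs a solution $\chi(r,E)$ of $\chi''=(V-E)\chi$ in the quadrant $\operatorname{Re}r\ge0$, $\operatorname{Im}r\ge0$, with the following properties.

* It is entire in $E$. With $z=r-E$ and $\zeta=\frac23z^{3/2}$,
$$\chi\simeq\pi^{-1/2}z^{-1/4}e^{\zeta},\qquad\chi'\simeq\pi^{-1/2}z^{1/4}e^{\zeta}\qquad(r\to\infty).\tag{7}$$
This holds on vertical lines and, for real $E$, on the real axis. It is locally uniform in $E$.
* As $r\to0$, $\chi$ tends to a limit $J(E)$ and $\chi'=O(\ln|r|)$. If $J(E)=0$, then $\chi'$ is bounded there.
* $J$ is entire, and $|J(E)|\le\exp[K(1+|E|)^{3/2}]$ for some constant $K$.

On a vertical line $r=x+iy$ with $x\ge0$, the function $\varphi(y)=\chi(x+iy,E)$ decays like $\exp(-\text{const}\cdot y^{3/2})$ and satisfies
$$\varphi''=[E-V(x+iy)]\,\varphi.\tag{8}$$
The function $a_x(t)=a(t)e^{-xt}$ is nonincreasing, so it is the tail of a positive measure $\nu_x$ of mass $\lambda$. For $x>0$ this measure is carried by $(0,\infty)$. From (5),
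$$V(x+iy)=x+iy-\int\frac{1-e^{-i\mu y}}{iy}\,d\nu_x(\mu),\qquad\text{so}\qquad\operatorname{Im}V(x+iy)\ge y.\tag{9}$$

Suppose that $\chi(x,E)=0$. Multiplying (8) by $\bar\varphi$ and integrating gives
$$E\int_0^\infty|\varphi|^2dy=\int_0^\infty\left[V(x+iy)|\varphi|^2-|\varphi'|^2\right]dy.\tag{10}$$
By (9) this forces $\operatorname{Im}E>0$. Hence, for real $E$, $\chi$ has no zero on $x\ge0$.

For real $E$ the Wronskian $W(E)=\operatorname{Im}(\bar\chi\chi')$ is constant along the real axis. We define
$$s_x(E)=\frac{W(E)}{\pi|\chi(x,E)|^2},\qquad s(E)=s_0(E),\qquad N(E)=\int_0^\infty s_x(E)\,dx.\tag{11}$$
For $x>0$ we have $\pi s_x=\operatorname{Im}(\chi'/\chi)$. Each $s_x$ is real-analytic in $E$, and $s_x\to s$ as $x\to0$.

### 2.3 Positivity in Fourier space

Fix $x>0$ and a real $E$. Put $F(y)=\chi(x+iy)/\chi(x)$ for $y\ge0$ and $F(-y)=\overline{F(y)}$. The derivative of $F$ jumps by $-2\pi s_x$ at $y=0$, so
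$$-F''+[E-V(x+iy)]F=2\pi s_x\,\delta(y).$$
Write $F(y)=\int e^{iky}P(k)\,dk$. The function $P$ is real, and the decay of $F$ makes it entire. Both $P$ and $P'$ vanish at $k=\pm\infty$. The equation becomes
$$(k^2+E-x)P(k)+P'(k)+B(k)=s_x,\qquad B(k)=\int_0^\infty a_x(t)P(k+t)\,dt.\tag{12}$$
Since $B\to0$ at infinity, $k^2P\to s_x$. Thus $P$ is integrable, and $\int P=F(0)=1$.

Equation (12) is known in another setting. It is the Frisch–Lloyd equation for a particle in one dimension moving through white noise and random attractive point impurities. There its right-hand side is the integrated density of states [16, 17]. That interpretation suggested the following statement, which we prove directly.

*If $s_x\ne0$, then $s_x>0$ and $P\ge0$.*

Put $p=P/s_x$ and $\hat B=B/s_x$. The function $p$ is analytic and is positive for large $|k|$. Suppose that the set $O=\{k:p(k)<0\}$ is not empty. It is then a finite union of bounded intervals $(k_1,k_2)$.

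At the ends of each interval $p=0$, so (12) gives $p'+\hat B=1$ there. Since $p'(k_1)\le0\le p'(k_2)$, we have $\hat B(k_2)\le\hat B(k_1)$. Summing over the intervals gives $\int_O\hat B'\le0$.

On the other hand, $\hat B(k)=\int d\nu_x(\mu)\int_k^{k+\mu}p$, and therefore
$$\int_O\hat B'\,dk=\int d\nu_x(\mu)\left[\int_{O+\mu}p-\int_Op\right].$$
The set $O$ minimizes the integral of $p$ among all sets. For $\mu>0$ the shifted set $O+\mu$ misses a piece of $O$ of positive length, so the bracket is strictly positive. This is a contradiction. Hence $p\ge0$, and $\int p=1/s_x$ shows that $s_x>0$.

### 2.4 Dependence on the energy and on the coupling

Consider two problems $(E,a)$ and $(\tilde E,\tilde a)$ at the same $x>0$. By (8),
$$(F\tilde F'-F'\tilde F)'=(\tilde E-E+\tilde U-U)F\tilde F\qquad(y>0).$$
Integrate over $y>0$ and take the real part. The real part of this integral is half of the integral over the whole line, and $F\tilde F$ is the Fourier transform of the convolution $P*\tilde P$. The result is
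$$\tilde s_x-s_x=(\tilde E-E)\,(P*\tilde P)(0)+\int_0^\infty[\tilde a(t)-a(t)]\,e^{-xt}(P*\tilde P)(t)\,dt.\tag{13}$$

We can now exclude $s_x=0$. Equation (8) gives
$$\pi s_x=\int_0^\infty\left[|F'|^2+(E-\operatorname{Re}V)|F|^2\right]dy.$$
This is positive for large $E$, because $\operatorname{Re}V$ is bounded on the line. The zeros of the analytic function $s_x(E)$ are therefore isolated.

Away from these zeros $s_x$ is positive by Section 2.3 and nondecreasing by (13). By continuity it is nonnegative and nondecreasing everywhere. A zero would then force it to vanish on a half-line, which is impossible. Thus $W>0$ and $P\ge0$ for all real $E$.

Letting $x\to0$ in (13) gives
$$\tilde E\ge E\ \text{ and }\ \tilde a\ge a\quad\Longrightarrow\quad\tilde s(\tilde E)\ge s(E)>0.\tag{14}$$
The fixed coupling has $\tilde a\equiv\lambda\ge a$. So at fixed $m$, $b$ and $\alpha_0$, any running lowers $s$ or leaves it unchanged, at every energy.

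It remains to find the lower limit of $s$. Take $0<x<1$ and $L^2>|E|+1$, and integrate (12) over $-L-1\le k\le-L$. The first term is nonnegative there, and $a\ge\lambda_\infty$. Hence
$$s_x\ge-P(-L-1)+\lambda_\infty e^{-(2L+1)x}\int_{-L}^LP\,dk.$$
As $x\to0$, $F$ converges in $L^1$ by (7), so $P$ converges uniformly to a function $P_0\ge0$. This limit is the transform of a continuous integrable function equal to 1 at the origin. It therefore vanishes at infinity and has integral 1. Taking $x\to0$ and then $L\to\infty$ gives
$$s(E)\ge\lambda_\infty.\tag{15}$$

### 2.5 Wave function at the origin

On the real axis the phase of $\chi$ has derivative $\pi s_x$, and by (7) it tends to zero at infinity. Therefore $J=|J|e^{-i\pi N}$. The function $N$ is continuous by (7), so it is real-analytic, with
$$\tau(E)=N'(E)=-\frac1\pi\operatorname{Im}\frac{J'(E)}{J(E)}.\tag{16}$$

The real solution
$$u_E(x)=-\operatorname{Im}\chi=|\chi(x)|\,\sin\left(\pi\int_x^\infty s_{x'}\,dx'\right)$$
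is $O(e^{-\zeta})$ at infinity, locally uniformly in $E$. It vanishes at the origin exactly when $N(E)$ is an integer, and it then has $N-1$ interior nodes. By the oscillation theorem, $N(E_n)=n$.

Let $u=u_{E_n}$. The Wronskian identity for $u$ and $u_E$ reads
$$(E_n-E)\int_0^\infty u\,u_E\,dx=u'(0)\,u_E(0)=u'(0)\,|J(E)|\sin\pi N(E).$$
Letting $E\to E_n$ gives $\int u^2=-(-1)^n\pi\tau(E_n)\,|J|\,u'(0)$.

Evaluating $W$ at $x\to0$ gives $W=-(-1)^n|J|\,u'(0)$. The other term in $W$ is $O(x\ln x)$ and drops out. Thus $\int u^2=\pi\tau W$, so $\tau(E_n)>0$ and
$$w_n=\frac{u'(0)^2}{\int u^2}=\frac{W}{\pi|J|^2\,\tau(E_n)}=\frac{s(E_n)}{\tau(E_n)}.$$
Together with (14) and (15), this proves Result I.

## 3. Spectroscopy

Equation (1) is useful only if $\tau(E_n)$ can be estimated from the integers $N(E_n)=n$. The necessary regularity of $\tau$ follows from the position of the complex zeros of $J$.

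### 3.1 Zeros of $J$

Let $J(\varepsilon)=0$. We already know that $\operatorname{Im}\varepsilon>0$. The real part of (10) at $x=0$ is
$$\operatorname{Re}\varepsilon\int|\varphi|^2=-\int\left(|\varphi'|^2+S|\varphi|^2\right),\qquad S(y)=\int_{(0,\infty)}\frac{\sin\mu y}{y}\,d\nu(\mu).\tag{17}$$
The mass at $\mu=\infty$ does not contribute, since its potential is purely imaginary on this line.

The function $S$ can be negative, and we control it by completing a square. The sine integral has $\operatorname{Si}(\pi)=1.8519\ldots$ and $\operatorname{Si}(2\pi)=1.4181\ldots$ Let $t_0\in(0,\pi)$ solve $\operatorname{Si}(t_0)=\operatorname{Si}(2\pi)$. For $t\ge t_0$, $\operatorname{Si}(t)$ stays between these two values. Hence
$$g(t)=\operatorname{Si}(\max(t,t_0))-\tfrac12[\operatorname{Si}(\pi)+\operatorname{Si}(2\pi)]$$
satisfies $|g|\le0.217$ and $g'(t)\le\sin t/t$.

Put $G(y)=\int_{(0,\infty)}g(\mu y)\,d\nu(\mu)$. Then $G'\le S$ and $|G|\le0.217(\lambda-\lambda_\infty)$. Since $\varphi(0)=0$,
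$$\int\left(|\varphi'|^2+S|\varphi|^2\right)\ge\int\left(|\varphi'|^2-2G\operatorname{Re}\bar\varphi\varphi'\right)\ge-\int G^2|\varphi|^2.$$
As $0.217^2<1/21$, every zero satisfies
$$\operatorname{Re}\varepsilon\le\frac{(\lambda-\lambda_\infty)^2}{21}\le E_*.\tag{18}$$
This estimate does not depend on the shape of the running.

### 3.2 Level density

The order of $J$ is at most $3/2$, and $J(0)\ne0$. Hadamard's theorem therefore gives
$$J(E)=e^{c_0+c_1E}\prod_j(1-E/\varepsilon_j)\,e^{E/\varepsilon_j}.$$
Write $\varepsilon_j=E_*-d_j+i\gamma_j$, with $d_j\ge0$ and $\gamma_j>0$. From (16),
$$\tau(E_*+v)=\text{const}-\frac1\pi\sum_j\left[\frac{\gamma_j}{(v+d_j)^2+\gamma_j^2}-\frac{\gamma_j}{|\varepsilon_j|^2}\right],\tag{19}$$
and the sum converges locally uniformly.

For $v\ge0$ each denominator $(v+d_j)^2+\gamma_j^2$ is a positive, increasing, concave function of $v^2$. Minus its reciprocal is therefore increasing and concave in $v^2$. Also $(d_j-v)^2\le(d_j+v)^2$. We conclude:

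* For $v\ge0$, $\tau(E_*+v)$ is a nondecreasing concave function of $v^2$.
* For $v\ge0$, $\tau(E_*-v)\le\tau(E_*+v)$.

### 3.3 Position of the lowest levels

Since $U\le\lambda/r$ on the real axis, the Hamiltonian is bounded below by
$$\left(\tfrac34p^2-\frac\lambda r\right)+\left(\tfrac14p^2+r\right).$$
The two parts have levels $-\lambda^2/3n^2$ and $4^{-1/3}e_n$. Here $e_1=2.3381\ldots$, $e_2=4.0879\ldots$ are the moduli of the Airy zeros.

The min–max principle, and its version for sums of eigenvalues, give
$$E_n\ge4^{-1/3}e_n-\frac{\lambda^2}3,\qquad E_1+E_2\ge4^{-1/3}(e_1+e_2)-\frac{5\lambda^2}{12}.$$
Comparing with $\lambda^2/21$ we find
$$\lambda\le1.96\ \Rightarrow\ E_1\ge\frac{\lambda^2}{21},\qquad\qquad\lambda\le2.8\ \Rightarrow\ \frac{E_1+E_2}2\ge\frac{\lambda^2}{21}.\tag{20}$$

In the first case we may choose $E_*=E_{n-1}$ for any $n\ge2$, which gives $\eta=1$. In the second we may choose $E_*=\frac12(E_{n-1}+E_n)$, which gives $\eta=\frac12$. For general $\lambda$, the choice $\eta=1$ is allowed once $e_{n-1}\ge0.61\lambda^2$.

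## 4. Decay constants

### 4.1 General bounds

Write $\tau_n=\tau(E_n)$ and $v_n=E_n-E_*$. By (1), the integral of $\tau$ between two neighboring levels is 1.

If $v_n\ge0$, then $\tau\ge\tau_n$ on $[E_n,E_{n+1}]$, so $\tau_n\Delta_n\le1$. With (1) and (15) this proves (2).

Now let $\frac12(E_{n-1}+E_n)\ge E_*$, so that $|v|\le v_n$ on $[v_{n-1},v_n]$. Introduce the chord
$$\ell(v)=\tau_n+q\,(v^2-v_n^2),\qquad q=\frac{\tau_{n+1}-\tau_n}{v_{n+1}^2-v_n^2}\ge0.$$
By Section 3.2,
$$\tau(E_*+v)\le\tau(E_*+|v|)\le\ell(v)\ \text{ on }[v_{n-1},v_n],\qquad\tau(E_*+v)\ge\ell(v)\ \text{ on }[v_n,v_{n+1}].$$
Integrating over the two intervals gives
$$\tau_n\Delta_{n-1}-q\left(v_n\Delta_{n-1}^2-\tfrac13\Delta_{n-1}^3\right)\ \ge\ 1\ \ge\ \tau_n\Delta_n+q\left(v_n\Delta_n^2+\tfrac13\Delta_n^3\right).\tag{21}$$
Both brackets are positive. The left inequality gives $\tau_n\Delta_{n-1}\ge1$, that is, $w_n\le s(E_n)\Delta_{n-1}$.

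Comparing the two ends of (21) shows that $\rho\le1$ and bounds $q$ from above. Since $\tau_{n+1}=\tau_n+q\Delta_n(2v_n+\Delta_n)$, we obtain
$$\frac{\tau_{n+1}}{\tau_n}\le1+\frac{3\rho(1-\rho)(2\eta+\rho)}{3\eta(1+\rho^2)-1+\rho^3}=\frac1{R(\rho,\eta)}.$$
Finally $s(E_{n+1})\ge s(E_n)$, so (1) gives $w_{n+1}/w_n\ge R(\rho,\eta)$. This proves Result II.

The two cases of (20) are
$$R(\rho,1)=\frac{2+3\rho^2+\rho^3}{2+6\rho-2\rho^3},\qquad R(\rho,\tfrac12)=\frac{1+3\rho^2+2\rho^3}{1+6\rho+3\rho^2-4\rho^3}.\tag{22}$$

One can also eliminate the masses. For $0<\rho\le1$, the inequality $R(\rho,1)>0.59$ is equivalent to $0.82-3.54\rho+3\rho^2+2.18\rho^3>0$. This cubic is convex for $\rho\ge0$, and its tangent at $\rho=0.41$ exceeds $0.015+0.019\rho$. Therefore
$$\lambda\le1.96\quad\Longrightarrow\quad M_{n+1}f_{n+1}^2>0.59\,M_nf_n^2\quad\text{for all }n\ge2.\tag{23}$$

### 4.2 Charmonium

The parameters used in [1] are $m=1.4794$ GeV, $b=0.1425$ GeV$^2$ and $\alpha_0=0.5461$. They give $\lambda=1.81$ for every $\Lambda$. Richardson's potential has $\lambda=2.30$. For $m=1.5$ GeV and $b=0.18$ GeV$^2$, the two conditions in (20) cover $\alpha_0\le0.63$ and $\alpha_0\le0.90$.

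**Fixed coupling.** For a constant $\alpha$ we may take $E_*=0$. In physical units, (2) becomes
$$f_n^2\ge\frac{4\alpha m^2}{\pi}\,\frac{M_{n+1}-M_n}{M_n}\qquad\text{whenever }M_n\ge2m+C.\tag{24}$$
This is the Fermi–Segrè formula in the form of an exact inequality. Table 1 compares it with the nonrelativistic values of [1], using the model masses given there. Those values include a hyperfine term, so the comparison is only an illustration.

*Table 1. Charmonium decay constants with fixed coupling (MeV).*

| Meson | Right side of (24) | Nonrelativistic value in [1] | Experiment as quoted in [1] |
|---|---|---|---|
| $J/\psi$ | 533 | 615 | $411\pm7$ |
| $\psi(2S)$ | 404 | 431 | $279\pm8$ |
| $\psi(3S)$ | 349 | 375 | $174\pm18$ |

At this value of $\alpha m^2$, the spacings alone force decay constants well above experiment. The lower limit is proportional to $\alpha_\infty$, so asymptotic freedom removes it. Together with (14), this accounts for the direction of the improvement found in [1].

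**Running coupling.** The bound (3) survives asymptotic freedom. The masses 3096.9, 3686.1 and 4040 MeV [18] give $\rho=0.601$. The resulting limits are shown in Table 2. The last column uses $\Gamma_{ee}(2S)=2.33\pm0.04$ keV, which gives its bounds a 2% uncertainty.

*Table 2. Bounds on the $3S$ state, valid for every coupling of the form (4).*

| | $M_3f_3^2/M_2f_2^2$ | $f_3/f_2$ | $\Gamma_{ee}(3S)$ (keV) |
|---|---|---|---|
| $\lambda\le1.96$, any model spacings | $\ge0.59$ | $\ge0.73$ | $\ge1.14$ |
| $\lambda\le1.96$, measured $\rho$ | $\ge0.638$ | $\ge0.76$ | $\ge1.24$ |
| $\lambda\le2.8$, measured $\rho$ | $\ge0.52$ | $\ge0.69$ | $\ge1.01$ |
| Four models of [1] | 0.81–0.86 | 0.86–0.88 | |
| $\psi(4040)$ [18] | $0.44\pm0.04$ | $0.64\pm0.03$ | $0.86\pm0.07$ |

For $\lambda\le1.96$ the tabulated width lies five standard deviations below the bound. It lies almost four below it even if the model is not required to fit the masses. In the wider range $\lambda\le2.8$ the discrepancy is two standard deviations, which is suggestive but not decisive.

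In the first range, therefore, no choice of running (4) cures the $\psi(3S)$ problem. If the tabulated width is right, about 30% or more of the $3S$ strength must be removed by effects outside the model, such as those studied in [4].

The tabulated width is itself open to question. Mo, Yuan and Wang found four equally good fits to the $R$ data [19]. Their widths for the $\psi(4040)$ are $0.66\pm0.22$, $0.72\pm0.24$, $1.28\pm0.45$ and $1.41\pm0.12$ keV. Only the last two have central values that satisfy our bound.

### 4.3 Bottomonium

The parameters of [1] are $m=4.75$ GeV, $b=0.19$ GeV$^2$ and $\alpha_0=0.35$, which give $\lambda=2.29$. For $\lambda\le2.8$ we may use $\eta=\frac12$ at $n=2$. We may use $\eta=1$ at $n=3$, because $E_2\ge\lambda^2/21$ by (20). The results are shown in Table 3.

*Table 3. Bottomonium ratios $M_{n+1}f_{n+1}^2/M_nf_n^2$. Masses and widths are from [18].*

| States | $\rho$ | Lower bound | Experiment |
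|---|---|---|---|
| $3S/2S$ | 0.589 | 0.51 | $0.77\pm0.02$ |
| $4S/3S$ | 0.676 | 0.67 | $0.64\pm0.07$ |

The states below the open-flavor threshold satisfy the bound comfortably. The $\Upsilon(4S)$ saturates it within errors.

## 5. Summary

For all linear plus running-Coulomb potentials with a positive spectral representation, the wave function at the origin is exactly a smooth spectral function divided by a level density. The spectral function increases with the energy and with the coupling. Above an explicit threshold, the level density is increasing and concave in the squared energy measured from that threshold.

These facts turn two numerical findings of [1] into inequalities. A fixed coupling places a lower limit on the decay constants, and asymptotic freedom removes that limit. The ratio $f_{3S}/f_{2S}$ obeys a second limit, which no running in the class removes.

The results concern the spin-independent Schrödinger Hamiltonian and formula (6). They do not cover the Gaussian hyperfine term or the full spinor vertex of [1]. In the tables of [1] the latter changes $f_{3S}/f_{2S}$ by less than 2%. Couplings without the representation (4) are also not covered. For $\lambda>2.8$, Result I still holds, but we have established the hypothesis of Result II only for sufficiently high levels.

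## Appendix. Construction of the solution $\chi$

The potential $U$ is analytic for $\operatorname{Re}r>0$ and continuous on the closed quadrant without the origin. It satisfies $|U|\le2\lambda/|r|$ there. Below, $K$ denotes constants that depend only on $\lambda$.

**Large $r$.** Let
$$A(z)=\operatorname{Bi}(z)-i\operatorname{Ai}(z)=2e^{-i\pi/6}\operatorname{Ai}(e^{-2\pi i/3}z).$$
For $|z|\ge1$ and $0\le\arg z\le2\pi/3$, the standard Airy estimates [20] give the forms (7) for $A$ and $A'$. They also give $\operatorname{Ai}=O(z^{-1/4}e^{-\zeta})$ and $\operatorname{Ai}'=O(z^{1/4}e^{-\zeta})$.

Consider the part of the quadrant in which $\operatorname{Im}r\ge\operatorname{Im}E$ and $|r|\ge L=2(1+|E|)$. This region is preserved by upward shifts. In it $z=r-E$ lies in the above sector, and $|z|\ge|r|/2$. We define $\chi$ there by
$$\chi(r)=A(z)-\pi\int_r^{r+i\infty}\left[\operatorname{Ai}(z)A(z')-A(z)\operatorname{Ai}(z')\right]U(r')\chi(r')\,dr',$$
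where $z'=r'-E$. The Wronskian of $\operatorname{Ai}$ and $A$ is $1/\pi$, so a solution of this equation satisfies $\chi''=(V-E)\chi$.

Along the vertical path $d\operatorname{Re}\zeta/dy=-\operatorname{Im}z^{1/2}\le0$. The Volterra kernel for the unknown $z^{1/4}e^{-\zeta}\chi$ is therefore bounded by $K|r'|^{-3/2}$, and its integral along the path is at most $K|r|^{-1/2}$. The iteration converges uniformly. This gives (7) for $\chi$ and, after differentiating the integral equation, for $\chi'$.

Each iterate is analytic in $(r,E)$ in the interior and continuous up to the boundary. The differential equation continues $\chi$ to the rest of the quadrant, and the continuation is entire in $E$.

**Small $r$.** On a ray from $r_0$ toward the origin,
$$\chi(r)=\chi(r_0)+(r-r_0)\chi'(r_0)+\int_{r_0}^r(r-r')\,[V(r')-E]\,\chi(r')\,dr'.$$
Since $|r-r'|\le|r'|$, the kernel is bounded by $2\lambda+|r_0|(|r_0|+|E|)$. Gronwall's inequality shows that $\chi$ is bounded, and hence $\chi'=O(\ln|r|)$, uniformly in the direction of the ray.

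Thus $\chi$ has a single limit $J(E)$ at the origin. The convergence is locally uniform in $E$, so $J$ is entire. Any solution with limit zero is $O(r\ln|r|)$, and the equation then shows that its derivative has a finite limit.

**Growth in $E$.** At $r=iL$ we have $|\chi|+|\chi'|\le\exp(KL^{3/2})$. On the segment from $iL$ to $i/L$ we have $|V-E|\le KL$, so $L^{1/2}|\chi|+|\chi'|$ grows by at most a factor $\exp(KL^{3/2})$. On the remaining segment the kernel above is bounded by $K$. Hence $|J(E)|\le\exp(KL^{3/2})$.
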